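# Short-Range Structural Transformations in Compressed Water Require Deformation of the Hydrogen-Bond Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations associate the pressure-induced rearrangement of the first two coordination shells of water with a deformation of the hydrogen-bond network. We prove that this association is a geometrical necessity, for every potential, temperature and pressure, with a single exception. Suppose that every molecule has four bonds of length $d$ at tetrahedral angles, and that no two molecules are closer than $d$. Then the network is a stacking variant of ice I, or it is ice VII, which is exactly twice as dense. Nothing is assumed about the second shell, rings, torsions or periodicity. For arbitrary configurations, apart from regions resembling ice VII, both the fraction of molecules with interstitial neighbors and the volume lost beyond bond shortening are bounded linearly by the mean first-shell deformation. The linear order is optimal. We also find an explicit range of distances in which the closest non-bonded contact of a weakly deformed network cannot lie.

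## 1. Introduction

Many anomalies of water originate in its open, nearly tetrahedral network of hydrogen bonds. This picture goes back to Bernal and Fowler [1], and Pople [2] described the liquid as a network whose bonds bend. Neutron diffraction later showed that pressure leaves the first coordination shell nearly intact while the second collapses toward it [3]. Errington and Debenedetti [4] measured the accompanying loss of order with the tetrahedral parameter $Q$. The contributions of the individual shells were separated in Refs. [5,6].

Khusnutdinoff and Mokshin [7] simulated the Amoeba model at 277 K and found a structural anomaly near 2000 atm. They attributed it to rearrangements within two coordination shells, governed by deformation of the bond network. Later studies support this mechanism. Foffi and Sciortino [8] stress that interstitial molecules are four or more bonds away from the central molecule, and that most of them keep four bonds, although distorted ones. Song and Wu [9] find interstitial filling and angular distortion with a first-principles neural-network potential. Martín-Roca *et al.* [10] follow the collapse of the second shell in TIP4P/2005 water up to 2.7 GPa.

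These findings concern particular models and state points. They do not show whether the deformation is necessary. A network with undistorted first shells can still rotate about each bond and can interpenetrate itself, so it might conceivably become denser with $Q=1$ everywhere.

The closest rigorous results known to us concern twelve neighbors. Hales [11] proved Fejes Tóth's conjecture that a packing of equal balls, each touching twelve others, consists of hexagonal layers. Flatley and Theil [12] proved face-centered cubic crystallization for a class of potentials. These results do not decide the tetrahedral case, because the second neighbors need not form such a packing. It is classical that ideal ice I and ice VII [13] have perfect first shells. We know of no earlier proof of the converse.

In this work we prove the converse and extend it to deformed networks. The mechanism reported in Refs. [7–10] thereby becomes a theorem that is independent of the interaction. Section 2 fixes the notation. Section 3 treats the non-bonded distances, the dihedral angles, the networks with $Q=1$, the interstitial molecules and the density. Section 4 summarizes the results and their limits.

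## 2. Geometrical Details

A *network* is a nonempty, locally finite set of oxygen positions in $\mathbb R^3$ with a symmetric bond relation. Any hydrogen-bond criterion may be used, for example the one in Ref. [7]. The *chemical distance* between two molecules is the least number of bonds joining them, and may be infinite.

Lengths are measured in units of a reference bond length $d$. We put
$$D=\sqrt{8/3},\qquad \theta_0=\arccos(1/\sqrt3)\approx54.74^\circ .$$
A *star* consists of four unit vectors, its *arms*, with mutual scalar products $-1/3$. The arms sum to zero and meet at the angle $2\theta_0$.

For a molecule $k$ with four bonds, the tetrahedral order parameter [4] of its bonded neighbors is
$$Q_k=1-\frac38\sum_{i<j}\Big(\cos\theta_{ikj}+\frac13\Big)^2 .$$
A network is *perfect* if every molecule has exactly four bonds, all of unit length, with $Q_k=1$, and no two molecules are closer than 1.

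Consider a path in a perfect network, with unit steps $u_1,u_2,\dots$ and dihedral angles $\varphi_1,\varphi_2,\dots$ measured from the *cis* position. Resolving $u_1$ and $u_4$ in and normal to the plane of $u_2,u_3$ gives
$$u_1\!\cdot u_2=\frac13,\qquad u_1\!\cdot u_3=\frac{1-8c_1}{9},\qquad u_1\!\cdot u_4=\frac{1-8(c_1+c_2+c_1c_2)+24s_1s_2}{27},$$
where $c_i=\cos\varphi_i$ and $s_i=\sin\varphi_i$. The end-to-end distances over two, three and four bonds are therefore
$$L_2=D,\qquad L_3^2=\frac{41-16c_1}{9},\qquad L_4^2=\frac{16}{27}F, \tag{1}$$
$$F(\varphi_1,\varphi_2)=11-4(c_1+c_2)-c_1c_2+3s_1s_2 . \tag{2}$$
In particular, $5/3\le L_3\le\sqrt{19/3}$. With $\sigma=(\varphi_1+\varphi_2)/2$ and $\tau=(\varphi_1-\varphi_2)/2$, Eq. (2) becomes
$$F=\Phi(\sigma,\tau)=12-8\cos\sigma\cos\tau-4\cos^2\sigma+2\cos^2\tau . \tag{3}$$
This is concave in $\cos\sigma$, so $F\ge2(2-|\cos\tau|)^2\ge2$ and $L_4>1$.

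A bond is *eclipsed* if the dihedral angles about it are $0$ modulo $120^\circ$. It is *staggered* if they are $60^\circ$ modulo $120^\circ$.

Let $B$ be the set of centers of any close-packed stacking of triangular layers, with ball diameter $D$ and unit layer normal $n$. The set $B\cup(B+n)$, with bonds between points at distance 1, is an *ice I network*. This includes hexagonal, cubic and stacking-disordered ice. Its volume per molecule is
$$v_{\rm I}=1/\rho_{\rm I}=8/(3\sqrt3).$$
The *ice VII network* consists of two cubic ice networks that together fill the body-centered cubic lattice with nearest distance 1. Its density is $2\rho_{\rm I}$. All these networks are perfect.

## 3. Results

### 3.1. Gap in the Radial Distribution Function

Compression fills the region of $g_{\rm OO}(r)$ between the first shell, $r=1$, and the second, $r=D$. We show that a non-bonded contact in this region produces a shorter contact among the adjacent molecules, unless their bonds are deformed.

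**Lemma 1.** *Let $x$ be a unit vector with $\alpha_i\cdot x\le t\le1/\sqrt3$ for all arms $\alpha_i$ of a star. Then $t\ge1/3$, and the arms can be numbered so that*

1. *the angle between $x$ and $-\alpha_0$ is at most $\theta_0-\arccos(\sqrt3\,t)$, and hence $\alpha_0\cdot x\le-1/\sqrt3$;*
2. *$\alpha_i\cdot x+t\ge\sqrt{2/3-2t^2}$ for $i=1,2,3$.*

*Proof.* Take $\sqrt3\,\alpha_0,\dots,\sqrt3\,\alpha_3$ to be $(-1,-1,-1)$, $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$. Permutations of the coordinates and double sign changes preserve the star, so we may assume $x_1\ge x_2\ge|x_3|$.

Put $s=x_1+x_2-x_3\le\sqrt3\,t\le1$. If $x_3<0$, then $s=\sum|x_i|>1$. Hence $x_3\ge0$. Also $1/\sqrt3\le x_1\le s$, which gives $t\ge1/3$. The identity
$$2x_3^2-(1-s^2)=2(x_1-x_3)(x_2-x_3)\ge0$$
yields
$$-\alpha_0\cdot x=\frac{s+2x_3}{\sqrt3}\ge\frac{s+\sqrt{2(1-s^2)}}{\sqrt3}=\cos(\theta_0-\arccos s).$$
This proves part 1. For part 2, note that $\alpha_i\cdot x+t\ge(\alpha_3+\alpha_1)\cdot x=2x_2/\sqrt3$, and that $2x_2^2\ge1-x_1^2\ge1-3t^2$. ∎

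Now place a star $\{\alpha_i\}$ at the origin and a star $\{\beta_j\}$ at $rz$, where $|z|=1$. Their *cross distances* are
$$|rz-\alpha_i|,\qquad |rz+\beta_j|,\qquad |rz+\beta_j-\alpha_i| .$$
The *height* of an arm is its component toward the other center, that is, $\alpha_i\cdot z$ or $-\beta_j\cdot z$.

**Lemma 2.** *For $r\ge1$ and any orientations of the stars, some cross distance $r'$ satisfies*
$$r'^2\le r^2-\tfrac45(r-1). \tag{4}$$
*If $r=1$ and no cross distance is below 1, then after renumbering $z=-\alpha_0$ and $\beta_i=-\alpha_i$ for all $i$.*

*Proof.* Let $H\ge1/3$ be the largest of the eight heights. By symmetry, assume that it belongs to an arm $\beta$ of the second star. If $H>1/2$, then $|rz+\beta|^2<r^2-(r-1)$, and we are done. So let $H\le1/2$, and put
$$x=\frac{z+\beta}{|z+\beta|},\qquad t=z\cdot x=\sqrt{\frac{1-H}{2}},$$
$$A=\arccos(\sqrt3H),\qquad A'=\arccos(\sqrt3\,t),\qquad \Gamma=\arccos t\ge\theta_0 .$$
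We have
$$\cos(A+A')-\cos\Gamma=(3H-1)t-\sqrt{(1-3H^2)(3H-1)/2}.$$
The difference of the squares of the two terms on the right is $(3H-1)(2H-1)\le0$. Therefore
$$A+A'\ge\Gamma,\quad\text{with equality only for }H=\tfrac13\text{ or }H=\tfrac12 . \tag{5}$$

Suppose that $\alpha_i\cdot x\le t$ for all $i$. By Lemma 1, $z$ is within the angle $\theta_0-A$ of a reversed arm of the first star, and $x$ is within $\theta_0-A'$ of one.

- If these reversed arms differ, the triangle inequality gives $A+A'\le\Gamma$.
- If they coincide, it gives $A+A'\le2\theta_0-\Gamma\le\Gamma$.

If all $\alpha_i\cdot x<t$, the same argument applies with a larger $A'$. It then gives $A+A'<\Gamma$, contrary to (5).

Thus some arm $\alpha$ has $\alpha\cdot x\ge t$. With $h=\alpha\cdot z$, this reads
$$h+H\ge1-\alpha\cdot\beta\ge0 .$$
In particular $h\ge-1/2>-1/\sqrt3$. So $\alpha$ is one of the three arms in part 2 of Lemma 1, applied to $z$ with the bound $H$. Hence $h+H\ge1/\sqrt6>2/5$, and
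$$|rz+\beta-\alpha|^2=r^2+2(1-\alpha\cdot\beta)-2r(h+H)\le r^2-2(r-1)(h+H).$$
This proves (4).

Now let $r=1$, with no cross distance below 1. Then $H\le1/2$ and all $\alpha_i\cdot x\le t$, so equality holds in (5).

Suppose that $H=1/2$. Then $A=A'=30^\circ$ and $\Gamma=60^\circ>2\theta_0-60^\circ$. The two reversed arms therefore differ, and $z$ and $x$ lie on the arc between them, each $30^\circ$ from its midpoint. The remaining arms $\alpha,\alpha'$ have height $\cos\theta_0\cos30^\circ=1/2$. They are exchanged by reflection in the plane of $z$ and $\beta$.

We may now interchange the roles of the stars. The planes $(z,\alpha)$ and $(z,\alpha')$ each exchange two arms of height $1/2$ in the second star. A star cannot have three such arms, since its heights sum to zero. The two planes therefore coincide. This gives $\alpha\cdot\alpha'\in\{1,-1/2\}$, a contradiction.

Hence $H=1/3$, and Lemma 1 gives $z=-\alpha_0=\beta_0$. For $i,j\ne0$, the squared distance between the tips of $\alpha_i$ and $\beta_j$ is $\frac19+\frac{16}9(1-\cos\omega)$, where $\omega$ is their azimuthal separation about $z$. All these separations must be at least $60^\circ$. This forces $\beta_i=-\alpha_i$ after renumbering. ∎

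Let $m$ denote the infimum of the distances between distinct non-bonded molecules.

**Theorem 1.** *Suppose that every molecule has four bonds, and that its bond vectors lie within $\eta\le1/20$ of the respective arms of some star. Then*
$$m\le\frac1{1-5\eta}\qquad\text{or}\qquad m\ge\min\Big\{D-2\eta,\ \frac53-5\eta\Big\}. \tag{6}$$

*Proof.* The ends of a two-bond path are at least $D-2\eta$ apart. In a three-bond path, the middle bond has length at least $1-\eta$ and deviates from its ideal direction at either end by at most $\arcsin\eta$. The projection of each outer step on it is therefore at least
$$\tfrac13\sqrt{1-\eta^2}-\tfrac{\sqrt8}{3}\eta-\eta\ge\tfrac13-2\eta .$$
So the ends of the path are at least $5/3-5\eta$ apart.

Suppose that (6) fails. A non-bonded pair at a distance $r$ sufficiently close to $m$ then has chemical distance at least four. All its cross pairs consist of distinct, non-bonded molecules. Apply Lemma 2 to the two ideal stars and let $r\to m$. We obtain
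$$(m-2\eta)^2\le m^2-\tfrac45(m-1).$$
Hence $m(1-5\eta)\le1$, a contradiction. ∎

For example, take $d=2.8$ Å and a tolerance of 0.07 Å. The closest non-bonded contact then cannot lie strictly between 3.2 and 4.3 Å. This interval contains the interstitial distance of about 3.5 Å [8].

### 3.2. Dihedral Angles and Rings

By Theorem 1, a perfect network has $m=1$ or $m\ge D$. Throughout this subsection the network is perfect and $m\ge D$.

**Lemma 3.** *Let $a$ and $e$ have chemical distance at least three, and let $r=|e-a|$ satisfy $r^2\le3.15$. Then $r=5/3$, and $e-a$ is opposite to one bond of $a$. Each other bond of $a$ begins a three-bond path to $e$ whose middle bond is eclipsed and parallel to $e-a$.*

*Proof.* If the chemical distance were at least four, Lemma 2 would give $D^2\le r^2-\frac45(r-1)<2.54$, which is false. So there is a path $a,p,q,e$, and $r\ge5/3$.

No neighbor of $a$ is closer than $D$ to $e$, and conversely. Hence all heights are at most
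$$h=\frac{r^2-5/3}{2r}\in[1/3,\ 0.42],$$
with equality for $p$ and $q$. By Lemma 1, each star has three upper arms with heights in $[0.14,0.42]$. Their tips lie between 0.907 and 0.991 from the axis $ae$.

The azimuthal separation $\omega$ between $p$ and another upper arm of $a$, of height $y$, obeys
$$\cos\omega=-\frac{1/3+hy}{\sqrt{(1-h^2)(1-y^2)}} .$$
This is monotone in $h$ and $y$, so $114^\circ\le\omega\le128.3^\circ$. The two other upper arms lie on opposite sides of $p$, since otherwise their scalar product would be positive. The same holds at $e$, with $q$ in place of $p$.

The azimuthal separation $\omega_0$ of $p$ and $q$ obeys
$$1=(r-2h)^2+2(1-h^2)(1-\cos\omega_0),\qquad r-2h=\frac5{3r}.$$
This gives $\omega_0<22^\circ$. The remaining upper tips thus form two pairs, each with one tip from either star and with azimuthal separation below $36.3^\circ$. The squared distance within each pair is at most
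$$(1.775-0.28)^2+0.084^2+2(1-\cos36.3^\circ)<2.64<D^2 .$$
The two tips are distinct, because $a$ and $e$ have no common neighbor. Hence they are bonded.

All three upper neighbors of $a$ are now at distance $D$ from $e$, and conversely. So all six upper heights equal $h$. This forces $h=1/3$ and $r=5/3$. Each middle bond advances by $r-2h=1$ along the axis, and it is eclipsed by Eq. (1). ∎

**Lemma 4.** *Every bond is staggered or eclipsed, and no molecule has two eclipsed bonds.*

*Proof.* We first show that every path $b,o,c$ lies in a six-membered ring. Extend it to $a,b,o,c,e$. Changing the choice of $a$ or $e$ shifts $(\sigma,\tau)$ in Eq. (3) by multiples of $(60^\circ,\pm60^\circ)$. The function $\Phi$ is even in each argument and increases in each on $[0,60^\circ]^2$.

We may therefore assume $0\le\sigma\le60^\circ$ and $0\le\tau\le30^\circ$. The value $\Phi(60^\circ-\sigma,60^\circ-\tau)$ is also attained by some extension. The smaller of these two values is bounded as follows.

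| Range | Upper bound |
|---|---|
| $\tau\le5^\circ,\ \sigma\le38.6^\circ$ | $\Phi(38.6^\circ,5^\circ)<5.314$ |
| $\tau\le5^\circ,\ \sigma\ge38.6^\circ$ | $\Phi(21.4^\circ,60^\circ)<5.309$ |
| $\tau\ge5^\circ,\ \sigma\le35^\circ$ | $\Phi(35^\circ,30^\circ)<5.15$ |
| $\tau\ge5^\circ,\ \sigma\ge35^\circ$ | $\Phi(25^\circ,55^\circ)<5.22$ |

Hence some extension has $1<|e-a|^2<3.15$. If $a$ and $e$ had no common neighbor, Lemma 3 would place every neighbor of $a$ at distance $D$ or $8/3$ from $e$. This is impossible for $b$, since $5/3\le|e-b|\le\sqrt{19/3}$. So the ring closes.

It remains to examine the ring, as in the classical geometry of cyclohexane [14]. By Eq. (1), consecutive dihedral angles of the ring satisfy $F=9/2$, and opposite ones have equal moduli. If one of them vanishes, then $F(0,\varphi)=7-5\cos\varphi$ shows that all six are $0$ or $\pm60^\circ$.

Otherwise, Lemma 3 gives $L_3^2>3.15$ for each of them. Thus $\cos\varphi<4/5$, that is, $|\tan(\varphi/2)|>1/3$. The value $\varphi=180^\circ$ is excluded because it gives $F\ge12$. For the half-angle tangents $t,t'$ of consecutive angles, the equation $F=9/2$ reads
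$$27t^2t'^2+15(t^2+t'^2)+24tt'-5=0 .$$
Since both moduli exceed $1/3$, this requires $tt'<0$. Any two of the three moduli $y_1,y_2,y_3$ occurring in the ring therefore satisfy
$$(27y_j^2+15)\,y_i^2-24y_j\,y_i+15y_j^2-5=0 . \tag{7}$$

Suppose that $y_1\ne y_3$. They are then the two roots of (7) with $j=2$. Their product exceeds $1/9$, which gives $y_2^2>5/9$. But then the discriminant $4(75+54y_2^2-405y_2^4)$ is negative. Hence $y_1=y_3$, and by symmetry all three moduli are equal. Equation (7) now gives $y_i^2=1/3$, so every angle is $\pm60^\circ$.

Finally, two eclipsed bonds at one molecule would give a pair with $L_4^2=32/27$. This lies strictly between 1 and $D^2$, which is excluded. ∎

### 3.3. Tetrahedral Order Parameter

The parameter $Q_k$ involves only the first shell. Nevertheless, at a fixed bond length its maximal value determines the whole structure up to stacking and the choice between two ices.

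**Theorem 2.** *Every perfect network is an ice I network or the ice VII network. Its density is therefore $\rho_{\rm I}$ or $2\rho_{\rm I}$.*

*Proof.* By Theorem 1 there are three cases.

**(a) $m\ge D$.** Crossing a staggered bond replaces the star by its negative. Crossing an eclipsed bond reflects the star in the plane normal to the bond.

Let $pq$ be eclipsed. Call its direction vertical, with $p$ at level 0 and $q$ at level 1. Any other neighbor $a$ of $p$ begins a path $a,p,q,e$ with zero dihedral angle. By Lemma 3, the three non-vertical bonds of $a$ lead to molecules with vertical eclipsed bonds. By Lemma 4, these three bonds are staggered. Repeating the argument generates a complete puckered honeycomb sheet. Its molecules at level 0 form a triangular lattice of spacing $D$, and each of them has a vertical eclipsed bond.

Every point at a level in $(-4/3,4/3)$ is closer than $D$ to this lattice, since $D^2/3+16/9=D^2$. So every molecule in this slab belongs to the lattice or is bonded to it. None of these molecules has a non-vertical eclipsed bond. A non-vertical eclipsed bond anywhere would generate a tilted triangular lattice of molecules with such bonds. That lattice has spacing $D<8/3$, so it would enter the slab. Hence all eclipsed bonds are vertical. If there are none, call the direction of any one bond vertical.

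Take a connected component containing a vertical bond. Each of its molecules has a vertical bond, and the remaining bonds, being staggered, form complete puckered sheets. Negation and horizontal reflection both preserve the triangular lattice spanned by the differences of the non-vertical arms. Thus all upward bonds from a sheet end in a single sheet, and so do all downward bonds.

The lower ends of the vertical bonds form triangular layers $4/3$ apart, each lying over the holes of the preceding one. The component is therefore an ice I network. Every point of space is closer than $D$ to it, so there are no other molecules.

**(b) $m=1$, and this value is attained.** Call two non-bonded molecules at distance 1 *partners*. By Eq. (1), their chemical distance is at least four, so the equality case of Lemma 2 applies. If $a$ has star $S=\{\alpha_i\}$, its partner is, say, $e=a-\alpha_0$, and has star $-S$.

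For $\{i,j,l\}=\{1,2,3\}$ we have $(e-\alpha_j)-(a+\alpha_i)=\alpha_l$. These two molecules are again partners. The star of $a+\alpha_i$ thus contains $-\alpha_i$ and $-\alpha_l$ for both choices of $l$. So it equals $-S$.

Apply the same step to $a+\alpha_1$ and its partner $a+\alpha_1+\alpha_2$. It shows that $a-\alpha_3$ is also a partner of $a$. By symmetry, so is every $a-\alpha_i$. Hence all four neighbors of $a$ have star $-S$ and have partners.

By induction, the component of $a$ is cubic ice, and its partners complete it to ice VII. The body-centered cubic lattice has covering radius $\sqrt{5/12}<1$, so no further molecule fits.

**(c) $m=1$, and this value is not attained.** Take non-bonded pairs $a_n,e_n$ with $|e_n-a_n|\to1$, and translate $a_n$ to the origin. The molecules are uniformly separated and the bonds have unit length. A subsequence of the translated networks therefore converges locally, together with its bonds, to a perfect network with partners. By (b), the limit is ice VII.

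For large $n$, each bond of $a_n$ lies in a six-membered ring with dihedral angles close to $\pm60^\circ$. The argument based on Eq. (7) needed only $|\tan(\varphi/2)|>1/3$. So these bonds are exactly staggered.

Now $e_n$ is close to a point $c=a_n-\alpha_0$, where $\{\alpha_i\}$ is the star of $a_n$. The four points $c+\alpha_i$ are occupied by $a_n$ and three of its second neighbors. Put $u=e_n-c$. By Lemma 1, some arm satisfies
$$|u-\alpha_i|^2\le1+|u|^2-\tfrac23|u| .$$
For small $u\ne0$ this is less than 1. Thus $u=0$ and $|e_n-a_n|=1$, a contradiction. ∎

The exclusion distance 1 in the definition of a perfect network cannot be lowered. Slightly shifting one of the two networks of ice VII preserves all bonds and angles, and makes $m$ only slightly smaller than 1.

### 3.4. Hydrogen-Bond Network and Interstitial Molecules

We now consider an arbitrary network of $N$ molecules in a periodic box of volume $V$. Angular brackets denote the average over the molecules.

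Let $r_{kj}$ be the bond lengths of molecule $k$, and let $r_k^{\min}$ be its distance to the nearest oxygen. If $k$ has exactly four bonds, define its *deformation* by
$$\delta_k=\min\Big\{1,\ 1-Q_k+\sum_{j=1}^4(r_{kj}-1)^2+(1-r_k^{\min})_+^2\Big\}, \tag{8}$$
where $y_+=\max(y,0)$. Otherwise put $\delta_k=1$. A non-bonded neighbor at a distance greater than 1 does not contribute to $\delta_k$.

A molecule is *$(R,\eta)$-icelike* if its surroundings can be matched one-to-one with sites of an ice I or ice VII network. The matching must preserve bonds and non-bonds, move each point by less than $\eta$, and include all molecules and sites within distance $R$.

Let $f$ be the fraction of molecules with a non-bonded oxygen within $3/2$. Let $f_{14}$ be the fraction with at least fourteen other oxygens within $5/4$, as in ice VII.

**Theorem 3.** *For all $R,\eta>0$ there are $L\ge R$ and $\delta_*>0$ such that a molecule is $(R,\eta)$-icelike whenever every molecule within distance $L$ of it has $\delta\le\delta_*$. This condition fails for at most a fraction $C(R,\eta)\langle\delta\rangle$ of the molecules. In particular, with an absolute constant $C_1$,*
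$$f\le f_{14}+C_1\langle\delta\rangle . \tag{9}$$

*Proof.* Suppose that the first statement is false. Then there is a sequence of networks with a non-icelike molecule at the origin and with $\delta\le1/n$ throughout the ball of radius $n$. In these balls all distances are at least $1-n^{-1/2}$, and each molecule has four bonds of length at most $1+n^{-1/2}$.

A subsequence converges locally, together with its bonds. By Eq. (8) the limit is perfect. By Theorem 2, the central molecule is icelike for large $n$, a contradiction.

We may take $\delta_*\le1/4$. At most $N\langle\delta\rangle/\delta_*$ molecules have $\delta>\delta_*$. The others are separated by at least $1/2$, so at most $(4L+1)^3$ of them lie within $L$ of any given point. This proves the second statement with $C=[1+(4L+1)^3]/\delta_*$.

Finally, take $R=2$ and $\eta=1/50$. A molecule matched to ice I has no non-bonded neighbor closer than $D-2\eta>3/2$. A molecule matched to ice VII has fourteen neighbors within $2/\sqrt3+2\eta<5/4$. This gives (9). ∎

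The linear order in (9) is optimal. To see this, insert a small fraction $c$ of unbonded molecules into well-separated holes of cubic ice. Then $\langle\delta\rangle=c$, $f\ge c$ and $f_{14}=0$.

Theorem 3 also shows that an amorphous tetrahedral network cannot be relaxed to arbitrarily small strain. If at least half of its molecules are not $(R,\eta)$-icelike, then $\langle\delta\rangle\ge1/[2C(R,\eta)]$, whatever the size of the system.

### 3.5. Density

Let $\varepsilon_k=\frac14\sum_j(r_{kj}-1)$ be the mean bond strain if $\delta_k<1$, and put $\varepsilon_k=0$ otherwise. Put $w_k=1/2$ for the molecules counted in $f_{14}$, and $w_k=1$ for the rest.

**Theorem 4.** *There is an absolute constant $C_2$ such that every periodic network of density $\rho=N/V$ satisfies*
$$\frac{\rho_{\rm I}}{\rho}\ge\langle w(1+3\varepsilon)\rangle-C_2\langle\delta\rangle . \tag{10}$$
*If there is no empty ball of radius 2, then also $\rho_{\rm I}/\rho\le\langle w(1+3\varepsilon)\rangle+C_2\langle\delta\rangle$.*

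Angular deviations are of order $\sqrt\delta$. The proof shows that their first-order effect on the volume cancels. As in Ref. [12], it uses the tetrahedra and octahedra of a close packing.

*Proof.* Apply Theorem 3 with $R=15$ and a sufficiently small fixed $\eta$. Call a molecule *regular* if it satisfies the condition of that theorem. The number of irregular molecules is $O(N\langle\delta\rangle)$. All implied constants below are absolute.

*Cells.* Ice I is a union of two close packings of diameter $D$, and ice VII is a union of four. The edges of these packings are exactly the pairs of sites at distance $D$. The ends of each edge have a unique common bonded neighbor, the *apex* of the edge. Each site is the apex of six edges.

Each packing tiles space by regular tetrahedra of volume $v_{\rm I}/3$ and regular octahedra of volume $4v_{\rm I}/3$. Two of each meet at every edge. The tiles are precisely the regular tetrahedra and octahedra of edge $D$ spanned by sites.

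All squared distances between sites are multiples of $1/9$. For small $\eta$, the mutual distances of a set of molecules therefore decide whether it corresponds to a tile, independently of the matching. If it does, and if it lies within distance 5 of a regular molecule, call its convex hull a *cell*. Give each cell the common weight $w$ of its vertices.

*Covering.* Near a regular molecule, extend the matching piecewise affinely over each tiling, subdividing the octahedra at their centroids. The gradient of this map differs from the identity by $O(\eta)$. The map is therefore injective on the ball of radius 10, and its image contains the ball of radius 9.

Two overlapping cells lie within distance 8 of the same regular molecule. So almost every point is covered by cells of total weight at most 2: two cells of weight 1, or four of weight $1/2$. Within distance 2 of a regular molecule the total weight is exactly 2. Hence
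$$W:=\sum_{\rm cells}w\,{\rm vol}\le2V . \tag{11}$$
If there is no empty ball of radius 2, all remaining points lie within distance 2 of an irregular molecule. In that case $W\ge2V-O(N\langle\delta\rangle)$.

*Volume of a cell.* Write the edge lengths as $D(1+\gamma)$. Near a regular tetrahedron or octahedron, the volume is a smooth function of the edge lengths. For the octahedron, this follows from the inverse function theorem and Dehn's theorem that strictly convex polyhedra with triangular faces are infinitesimally rigid [15].

At the regular shape all partial derivatives are equal by symmetry, and scaling fixes their value. Therefore
$${\rm vol}=\lambda\sum_{\rm edges}(1+3\gamma)+O\Big(\sum_{\rm edges}\gamma^2\Big),$$
with $\lambda=v_{\rm I}/18$ for a tetrahedron and $\lambda=v_{\rm I}/9$ for an octahedron. An edge with a regular apex $k$ lies in two cells of each kind. Its total contribution to $W$ is
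$$\tfrac13w_kv_{\rm I}(1+3\gamma)+O(\gamma^2). \tag{12}$$

*Sum over the first shell.* Let $u_i$ be the unit bond directions at $k$, and put $\xi_{ij}=u_i\cdot u_j+1/3$. The cosine law gives
$$\gamma_{ij}=\tfrac12(r_{ki}+r_{kj}-2)-\tfrac38\xi_{ij}+O(\delta_k).$$
In particular $\gamma_{ij}^2=O(\delta_k)$.

For $U=\sum_iu_i$ we have $u_i\cdot U=\sum_{j\ne i}\xi_{ij}=O(\sqrt{\delta_k})$. Since the $u_i$ are close to a star, it follows that $|U|^2=O(\delta_k)$. But $\sum_{i<j}\xi_{ij}=|U|^2/2$. The angular terms thus cancel to first order, and
$$\sum_{i<j}\gamma_{ij}=6\varepsilon_k+O(\delta_k).$$

By (12), a regular apex contributes $2v_{\rm I}w_k(1+3\varepsilon_k)+O(\delta_k)$ to $W$. An irregular apex accounts for at most 24 edge–cell incidences, and so contributes $O(1)$. Consequently
$$W=2Nv_{\rm I}\langle w(1+3\varepsilon)\rangle+O(N\langle\delta\rangle).$$
Comparison with (11) and with the lower bound following it proves both statements. ∎

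The linear order is optimal here too, even when all bonds are intact and have unit length. Strain cubic ice so that its bond vectors become $(\pm a,\pm a,\pm c)$, with $2a^2+c^2=1$ and $c^2=1/3+t$. For small $t$ we have $\delta=1-Q=9t^2/2$, and
$$\frac{\rho_{\rm I}}\rho=\Big(1-\frac{3t}2\Big)\sqrt{1+3t}=1-\frac34(1-Q)+O(t^3).$$

Inequalities (9) and (10) are linear in $V$ and in sums over the molecules. They therefore remain valid after averaging over any ensemble at fixed $N$, including the isothermal–isobaric ensemble of Ref. [7]. When $f_{14}=0$, they combine into
$$\langle\delta\rangle\ge\max\Big\{\frac f{C_1},\ \frac{1+3\langle\varepsilon\rangle-\rho_{\rm I}/\rho}{C_2}\Big\}. \tag{13}$$

For $d=2.8$ Å, the density $\rho_{\rm I}$ corresponds to 0.885 g/cm³. At the anomaly reported in Ref. [7], the density is about 1.12 g/cm³, so $1-\rho_{\rm I}/\rho\approx0.21$. By Theorem 4, this volume deficit has only three possible sources: shorter bonds, fourteen-fold coordination, and deformation. Published simulations give little support to the first two. The first peak of $g_{\rm OO}$ hardly moves under pressure [9,10], and the mean number of neighbors within 3.5 Å rises only from about 5 to 9 up to 2.7 GPa [10].

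## 4. Conclusions

We have classified the undeformed tetrahedral networks. They are the stacking variants of ice I together with ice VII. Rotations about bonds and interpenetration produce no other structure and no intermediate density.

For arbitrary configurations, we have shown that interstitial neighbors and densification beyond bond shortening require a proportional deformation of the first shells, except in regions resembling ice VII. The bounds have the optimal linear order. The connection between short-range rearrangement and network deformation, found in Ref. [7] for one potential at one temperature, therefore holds for every model of water and for any other tetrahedral network.

The results have three limits. First, the deformation is measured by oxygen positions and bond counts, and does not include the O–O–H angle studied in Ref. [7]. Second, the constants in Theorems 3 and 4, unlike those in Theorem 1, come from a compactness argument and have not been evaluated. We do not claim that Eq. (13) is numerically close to equality in the liquid. Third, geometry alone does not fix the crossover pressure or the sound velocity, since both depend on the interaction.
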